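\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\crank}{\operatorname{crank}}
\allowdisplaybreaks

\begin{document}

\title{Sporadic Multicranks for Colored Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rolen, Tripp, Wagner and Wilson used weighted sums of cranks to explain most of
the known congruences mod $\ell$ for partitions into $k$ colors, and asked about
the rest. We find such multicranks for $7$ colors mod $19$, for $5$ colors mod
$23$, and for $21$ colors mod $47$. The first two congruences are
superexceptional, and the third comes from $\eta^{26}$. We also prove that this
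completes the list for all primes $\ell\ge5$ and all $k<2\ell$. In particular,
$33$ is the least number of colors with a congruence that no multicrank explains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kiming and Olsson \cite{KO} studied congruences of the form
\begin{equation}\label{eq:cong}
p_k(\ell n+\delta)\equiv0\pmod{\ell}\qquad(n\ge0),
\end{equation}
where $\ell\ge5$ is prime, $0\le\delta<\ell$, and $p_k(n)$ counts the $k$-tuples
of partitions $(\pi_1,\dots,\pi_k)$ of total size $n$. Thus
$$
\sum_{n\ge0}p_k(n)q^n=\frac1{E(q)^k},\qquad E(q)=\prod_{n\ge1}(1-q^n).
$$
Let $h$ be the least nonnegative residue of $-k$ mod $\ell$. Since
$E(q)^\ell\equiv E(q^\ell)$, the truth of \eqref{eq:cong} depends on $k$ only
through $h$. Congruences are known in the following cases \cite{Bo}, \cite{LW}.
\begin{enumerate}
\item[(a)] $h=0$, $1$ or $3$.
\item[(b)] $h=4$, $8$ or $14$ with $\ell\equiv2\pmod 3$, and $h=6$ or $10$ with
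$\ell\equiv3\pmod4$.
\item[(c)] $h=26$ with $\ell\equiv11\pmod{12}$.
\item[(d)] $(\ell,h)=(19,12)$, $(23,18)$ or $(61,22)$.
\end{enumerate}
Boylan \cite{Bo} calls the congruences in (d) \textit{superexceptional}.

By a \textit{multicrank} we mean a statistic
\begin{equation}\label{eq:mc}
a_1\crank(\pi_1)+\dots+a_j\crank(\pi_j),\qquad j=\lceil k/2\rceil,
\end{equation}
where the $a_i$ are arbitrary integers and the crank is that of Andrews and
Garvan \cite{AG}. It \textit{explains} \eqref{eq:cong} if it is equidistributed
mod $\ell$ on the $k$-colored partitions of $\ell n+\delta$, for every $n$.
Garvan \cite{Ga}, extending work of Hammond and Lewis \cite{HL}, found
multicranks for $h=1$ and $3$. Rolen, Tripp, Wagner and Wilson \cite{RTWW}
introduced the general statistic \eqref{eq:mc} and treated (b); see also
\cite{BGRT}. Their proof needs a Macdonald identity for $\eta^h$, and no suitable
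identity is known in cases (c) and (d). They ask \cite[\S1.1, Question 1]{RTWW}
whether the remaining congruences can be explained, and whether one family of
cranks explains all congruences at once. We answer these questions for
multicranks.

\bigskip
\noindent\textbf{Three new multicranks}

\noindent
In Section \ref{sec:sporadic} we explain the congruences
$$
p_7(19n+9)\equiv0\ (19),\qquad p_5(23n+5)\equiv0\ (23),\qquad
p_{21}(47n+42)\equiv0\ (47).
$$
The second, for instance, is explained by
$3\crank(\pi_1)+4\crank(\pi_2)+5\crank(\pi_3)$. In place of a Macdonald identity
we use a transformation formula, which is proved in Section \ref{sec:trans}.

\bigskip
\noindent\textbf{There are no others}

\noindent
In Section \ref{sec:class} we show that for $k<2\ell$ a multicrank exists only in
cases (a) and (b) and in these three cases. So in this range $47$ is the only
prime in (c) that has one, and the superexceptional congruence mod $61$ has none.
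The result holds for every $\ell$, although the congruences \eqref{eq:cong}
themselves have not been classified. The reason is that a multicrank produces a
cusp form of weight one, and hence Artin representations. These are studied in
Section \ref{sec:artin}. Section \ref{sec:end} describes what remains open.

\subsection*{Notation}
We write $e(z)=e^{2\pi iz}$, $q=e(\tau)$, $x=e(z)$, $\zeta=e(1/\ell)$,
$\eta=q^{1/24}E(q)$, and
$$
B(x)=\prod_{n\ge1}(1-xq^n)(1-x^{-1}q^n),\qquad
\theta(\tau,z)=q^{1/8}(x^{1/2}-x^{-1/2})E(q)B(x).
$$
As usual the partition $1$ is counted three times, with cranks $1,-1,0$ and
weights $1,1,-1$ (see \cite[\S6]{Ga}), so that the crank has generating function
$E(q)/B(x)$. Fractions with denominator prime to $\ell$ are read mod $\ell$ when
necessary.

\section{The Theta-Block Multicranks}\label{sec:known}

We begin with the known results that we need.

\begin{theorem}\label{thm:KOB}
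Suppose \eqref{eq:cong} holds and $h\ne0,1,3$.
\begin{enumerate}
\item[(i)] \cite{KO} The number $h$ is even and $24\delta\equiv k\pmod\ell$.
\item[(ii)] \cite{Bo} If $\ell-h\le47$, then one of {\rm(b), (c), (d)} holds.
\end{enumerate}
\end{theorem}

The generating function of \eqref{eq:mc} is $E(q)^{2j-k}/\prod_iB(x^{a_i})$. The
multicrank explains \eqref{eq:cong} exactly when this series has no terms
$q^{\ell n+\delta}$ at $x=\zeta$. As in \cite{Ga} and \cite{RTWW}, we multiply by
the $t$-th power of
$$
E(q^\ell)=E(q)\prod_{a=1}^{(\ell-1)/2}B(\zeta^a),
$$
where $t=(k+h)/\ell$. The condition becomes that $F(\zeta)$ has no terms
$q^{\ell n+\delta}$, where
\begin{equation}\label{eq:F}
F(x)=E(q)^{e_0}\prod_aB(x^a)^{e_a}
\end{equation}
and
$$
e_0=t+2j-k-2\,\#\{i:a_i\equiv0\},\qquad e_a=t-\#\{i:a_i\equiv\pm a\}.
$$
Here and below $a$ runs from $1$ to $(\ell-1)/2$. We have $h=e_0+2\sum_a e_a$. By
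Galois conjugation, $\zeta$ may be replaced by any primitive $\ell$-th root of
unity.

Suppose $k=\ell-h$ is odd, and let $S$ be a set of $h/2-1$ of the numbers $a$. If
the $a_i$ are the remaining numbers, then $F=E(q)^2\prod_{a\in S}B(x^a)$. Up to
an elementary factor this is a theta block in the sense of \cite{GSZ}. We call
this statistic the \textit{multicrank belonging to $S$}.

Any multicrank can be extended from $k$ to $k+\ell$ colors without changing $F$.
One adjoins the coefficients $1,\dots,(\ell-1)/2$, and also $0$ if $k$ is even.

\begin{theorem}\label{thm:known}
\cite{Ga}, \cite{RTWW}
In cases {\rm(a)} and {\rm(b)} there is a multicrank that explains
\eqref{eq:cong} for every $\delta$ for which it holds.
\end{theorem}

For $h=0$ one takes $F=1$, and for $h=1,3$ the multicrank-I of \cite[\S8]{Ga}.
For $h=4,6,8,10,14$ the theta blocks of \cite[\S3]{RTWW} allow the respective
choices
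$$
S=\{1\},\quad\{1,2\},\quad\{1,2,3\},\quad\{1,2,3,4\},\quad\{1,2,3,4,5,7\}.
$$

\section{Three Sporadic Multicranks}\label{sec:sporadic}

Our first main result is

\begin{theorem}\label{thm:sporadic}
The multicrank \eqref{eq:mc} is equidistributed
\begin{enumerate}
\item[(i)] mod $19$ on the $7$-colored partitions of $19n+9$, if the $a_i$ are
$4,6,8,9$;
\item[(ii)] mod $23$ on the $5$-colored partitions of $23n+5$, if the $a_i$ are
$3,4,5$;
\item[(iii)] mod $47$ on the $21$-colored partitions of $47n+42$, if the $a_i$
are $8$, $12$, $14$, $15$, $17$, $18$, $19$, $20$, $21$, $22$, $23$.
\end{enumerate}
\end{theorem}

As an example take $n=0$ in (ii). The table gives the weighted number of
$5$-colored partitions of $5$ with multicrank $r$. It is the same for $r$ and
$-r$.
$$
\begin{array}{l|rrrrrrrrrrrrr}
r&0&1&2&3&4&5&6&7&8&9&10&11&12\\
\text{number}&18&19&18&19&18&18&16&16&14&14&12&12&10\\ \hline
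r&13&14&15&16&17&18&19&20&21&22&23&24&25\\
\text{number}&10&8&8&6&6&4&4&3&3&2&2&1&1
\end{array}
$$
Each residue class mod $23$ receives $22$ of the total $p_5(5)=506$.

The proof needs some facts about an arbitrary product \eqref{eq:F} in which $h$
is positive and even. Define
\begin{equation}\label{eq:phi}
\varphi(\tau,z)=\eta^{e_0}\prod_a\Bigl(\frac{\theta(\tau,2az)}{\eta}\Bigr)^{e_a}
=q^{h/24}F(x^2)\prod_a(x^a-x^{-a})^{e_a}.
\end{equation}
For $\ell\nmid s$ the series $\Phi_s(\tau)=\varphi(\tau,s/\ell)$ are Galois
conjugates. So there are unique rational numbers $C(n,r)$ with
$$
\Phi_s=\sum_n\ \sum_{r\bmod\ell}C(n,r)\zeta^{rs}q^n,\qquad
\sum_{r\bmod \ell}C(n,r)=0,
$$
where $n$ runs over $h/24+\Z_{\ge0}$. Put
$$
G_s(\tau)=\sum_{n\equiv0\ (\ell)}\ \sum_{r\bmod\ell}C(n,r)\zeta^{rs}q^{n/\ell}.
$$
The multicrank explains the congruence with $24\delta\equiv k$ if and only if
$G_1=0$, and in that case every $G_s$ is zero. Finally, let
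$\langle y\rangle=r(\ell-r)$, where $r$ is the least nonnegative residue of $y$,
and set
\begin{equation}\label{eq:ns}
m=2\sum_ae_aa^2,\qquad
n_s=\frac{h\ell^2}{24}-\frac12\sum_ae_a\langle2as\rangle .
\end{equation}

\begin{lemma}\label{lem:trans}
If $\gamma\in\Gamma_0(\ell)$ has lower right entry $d$, then $G_s|_{e_0/2}\gamma$
is a $12$th root of unity times $G_{ds}$. Also
\begin{equation}\label{eq:trans}
\tau^{-e_0/2}G_s(-1/\tau)=u_0\sum_nC(n,\,ms+n/s)\,q^{n/\ell}+H_s(\tau),
\end{equation}
where $u_0$ is a root of unity and the $q$-expansion of $H_s$ has order exactly
$n_s/\ell$.
\end{lemma}

The lemma is proved in Section \ref{sec:trans}. We apply it to the multicranks
belonging to the following sets. The last column is computed from \eqref{eq:ns}.
$$
\begin{array}{cclcc}
\ell&h&S&m&J=\min_s n_s-h/24\\ \hline
19&12&\{1,2,3,5,7\}&176&1\\
23&18&\{1,2,3,4,5,7,9,11\}&612&1\\
47&26&\{1,2,3,4,5,6,7,9,10,11,13,16\}&1734&2
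\end{array}
$$
These are the multicranks of Theorem \ref{thm:sporadic}, except that the second
has been doubled, which is harmless. Write $[r]=x^r+x^{-r}$ and
$\{r\}=x^r-x^{-r}$. Expanding \eqref{eq:phi} modulo $x^\ell-1$ gives the first
$J$ coefficients.
$$
\begin{array}{cccl}
\ell&n&4nm\bmod\ell&\sum_rC(n,r)x^r\\ \hline
19&1/2&10&\{2\}+\{3\}+\{5\}-\{1\}-\{9\}\\
23&3/4&19&2[4]+2[7]-[1]-[6]-[8]-[11]\\
47&13/12&41&[2]+[3]+[4]+[5]+[15]+[19]\\
&&&\quad-[8]-[9]-[11]-[17]-[20]-[22]\\
47&25/12&21&2[9]+2[12]+2[21]\\
&&&\quad-[3]-[6]-[17]-[19]-[22]-[23]
\end{array}
$$
For every $r$ that appears, $r^2-4nm$ is a quadratic nonresidue mod $\ell$. On
the other hand $r=ms+n/s$ gives $r^2-4nm=(ms-n/s)^2$. Hence the first $J$ terms
of the sum in \eqref{eq:trans} vanish. The right side of \eqref{eq:trans}
therefore has order at least $h/24+J$ in $q^{1/\ell}$.

Suppose $G_1\ne0$. By Lemma \ref{lem:trans}, $G_1^{12}$ is a holomorphic modular
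form of weight $12$ on $\Gamma_1(\ell)$. This group has $(\ell-1)/2$ cusps above
each of the cusps $\infty$ and $0$ of $\Gamma_0(\ell)$. By the valence formula,
the total order of $G_1$ is $\frac{\ell-1}2\cdot\frac{\ell+1}{12}$. The exponents
of $G_s$ are positive and lie in $h\ell/24+\Z$. So we have the following lower
bounds for the order of $G_1$ at each cusp.
$$
\begin{array}{cccc}
\ell&\text{above }\infty&\text{above }0&(\ell+1)/12\\ \hline
19&1/2&3/2&5/3\\
23&1/4&7/4&2\\
47&11/12&37/12&4
\end{array}
$$
For $\ell=19$ this is a contradiction. For $\ell=23$ and $47$ all the bounds must
be attained, and $G_1$ has no zeros in the upper half-plane. Comparing divisors,
we find that $G_1$ is a constant multiple of
$$
\eta(\tau)^2\bigl(\eta(\ell\tau)/\eta(\tau)\bigr)^{b},
$$
with $b=2/11$ and $b=10/23$ respectively. Let $p$ be the denominator of $b$.
Since $E(q^\ell)/E(q)=1+q+\cdots$ has integer coefficients, the coefficient of
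$q^n$ in its $b$-th power has the same $p$-adic valuation as $\binom bn$. This
tends to $-\infty$, whereas $G_1$ has coefficients in $\Z[\zeta]$. Thus $G_1=0$
in all three cases, and Theorem \ref{thm:sporadic} follows.

\section{A Transformation Formula}\label{sec:trans}

We now prove Lemma \ref{lem:trans}. Let $v$ be the multiplier of $\eta^h$. As $h$
is even, it is a character of $\SL_2(\Z/12\Z)$. The function $\varphi$ transforms
as a Jacobi form of weight $e_0/2$, index $m$ and character $v$. It has no zero
or pole at a point of exact order $\ell$. For integers $\lambda,\mu$ not both
divisible by $\ell$, put
$$
\varphi_{(\lambda,\mu)}(\tau)=
e\bigl(m(\lambda^2\tau+\lambda\mu)/\ell^2\bigr)\,
\varphi\bigl(\tau,(\lambda\tau+\mu)/\ell\bigr).
$$
The two transformation laws of a Jacobi form \cite[\S1]{EZ} give
\begin{equation}\label{eq:laws}
\varphi_{(\lambda,\mu)}|\gamma=v(\gamma)\,\varphi_{(\lambda,\mu)\gamma}
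\quad(\gamma\in\SL_2(\Z)),\qquad
\varphi_{(\ell\lambda,\mu)}=\zeta^{-m\lambda\mu}\,\Phi_\mu .
\end{equation}
In particular
\begin{equation}\label{eq:diamond}
\Phi_s|\gamma=v(\gamma)\,\Phi_{ds}\qquad(\gamma\in\Gamma_0(\ell^2)).
\end{equation}
For $0<y<1$ the function $q^{y^2/2}\theta(\tau,y\tau+y')/\eta$ has order
$\frac1{12}-\frac12y(1-y)$. It follows that $\varphi_{(s,\mu)}$ has order exactly
$n_s/\ell^2$ when $\ell\nmid s$.

Let $A_j=\left(\begin{smallmatrix}1&12j\\0&\ell\end{smallmatrix}\right)$, so that
$$
G_s(\tau)=\frac1\ell\sum_{j\bmod\ell}\Phi_s(A_j\tau).
$$
For $\gamma\in\Gamma_0(\ell)$ we have $A_j\gamma=\gamma_jA_{j'}$, where
$j\mapsto j'$ is a permutation mod $\ell$ and $\gamma_j\in\Gamma_0(\ell^2)$. The
lower right entry of $\gamma_j$ is $d$ mod $\ell$, and $\gamma_j$ mod $12$ does
not depend on $j$. The first statement of the lemma now follows from
\eqref{eq:diamond}.

Next replace $\tau$ by $-1/\tau$. The term $j=0$ gives a nonzero multiple of
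$\tau^{e_0/2}\varphi_{(s,0)}(\ell\tau)$, and this accounts for $H_s$. For
$j\not\equiv0$ choose $b\in12\Z$ and $\beta\in\Z$ with $12jb+\beta\ell=-1$. Then
$$
A_j(-1/\tau)=\gamma\Bigl(\frac{\tau+b}{\ell}\Bigr),\qquad
\gamma=\begin{pmatrix}12j&\beta\\ \ell&-b\end{pmatrix},
$$
and $u_0=v(\gamma)$ is independent of $j$. By \eqref{eq:laws},
$$
\tau^{-e_0/2}\Phi_s(A_j(-1/\tau))
=u_0\zeta^{ms^2b}\,\Phi_{-sb}\Bigl(\frac{\tau+b}\ell\Bigr)
=u_0\sum_{n,r}C(n,r)\zeta^{b(ms^2-rs+n)}q^{n/\ell}.
$$
We sum over the nonzero classes $b$ mod $\ell$ and use $\sum_rC(n,r)=0$. This
gives \eqref{eq:trans}.

The formula also gives a necessary condition.

\begin{lemma}\label{lem:cusp}
Suppose $k<2\ell$, $h$ is positive and even, and $G_1=0$. Then each $\Phi_s$ is a
cusp form of weight one, and $\ell\nmid m$.
\end{lemma}

\begin{proof}
The leading term of $H_s$ must cancel in \eqref{eq:trans}, so $n_s\ge h/24>0$ for
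every $s$. Hence every $\varphi_{(\lambda,\mu)}$ vanishes at $\infty$. The mean
value of $n_s$ is $\ell(e_0(\ell+1)-h)/24$, so $e_0>0$. But $k$ is $\ell-h$ or
$2\ell-h$, and in both cases $t+2j-k=2$. Thus $e_0=2$.

By \eqref{eq:ns}, $n_s\equiv ms^2\pmod\ell$. If $\ell\mid m$, then $n_s\ne h/24$,
and \eqref{eq:trans} gives $C(h/24,r)=0$ for all $r\not\equiv0$. The same then
holds for $r\equiv0$, which contradicts \eqref{eq:phi}.
\end{proof}

\section{The Classification of Multicranks}\label{sec:class}

Our second main result is

\begin{theorem}\label{thm:class}
Let $\ell\ge5$ be prime and $0<k<2\ell$. A congruence \eqref{eq:cong} is
explained by some multicrank if and only if {\rm(a)} holds, or {\rm(b)} holds, or
$$
(\ell,h)=(19,12),\quad(23,18)\quad\text{or}\quad(47,26).
$$
\end{theorem}

\begin{corollary}\label{cor:33}
For each $k\le32$ a single multicrank explains all the congruences
\eqref{eq:cong}, for all primes $\ell\ge5$. No multicrank explains
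$p_{33}(59n+53)\equiv0\pmod{59}$, and none explains
$p_{39}(61n+55)\equiv0\pmod{61}$.
\end{corollary}

Indeed, for $k\le32$ Theorem \ref{thm:KOB} leaves finitely many primes. Each is
covered by Theorem \ref{thm:known} or Theorem \ref{thm:sporadic}, after extending
by multiples of $\ell$ colors. The Chinese Remainder Theorem then gives
coefficients $a_i$ that serve for all of them.

It remains to prove necessity in Theorem \ref{thm:class}. Suppose that a
multicrank explains a congruence that is not on the list. By Theorem
\ref{thm:KOB} we have $h=2\kappa$ and $G_1=0$, and
\begin{equation}\label{eq:range}
\ell-h\ge49\qquad\text{or}\qquad(\ell,h)=(59,26),\ (71,26),\ (61,22).
\end{equation}
In particular $\ell>47$ and $\ell>\kappa+18$.

Recall Hecke's description of $\eta^2(12\tau)$; see \cite{Se}. It is a newform of
weight one and level $144$ whose projective Galois representation cuts out
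$\Q(i,\sqrt3)$. For each of the fields $K=\Q(i)$, $\Q(\sqrt{-3})$, $\Q(\sqrt3)$
it is the theta series of a character $\psi_K$ of $K$. Its coefficient at
$\ell^2$ is $\pm1$ or $\pm3$, so there is no congruence when $h=2$. Thus
$\kappa\ge2$.

We need two lemmas, which are proved in Section \ref{sec:artin}. Let $M_\nu$ be
the space of modular forms of level one and weight $\nu$ over $\F_\ell$. Let
$Q=E_4$ and $R=E_6$, and let $\partial$ be the derivation with $\partial Q=-4R$
and $\partial R=-6Q^2$. For $g\in M_\nu$ define $\Psi[g]=\sum_jg^{[j]}X^j$ by
$g^{[-1]}=0$, $g^{[0]}=g$ and
\begin{equation}\label{eq:rec}
(j+1)(j+\kappa+\nu)\,g^{[j+1]}=\partial g^{[j]}-Q\,g^{[j-1]}.
\end{equation}
Only terms with $\nu+2j\le18$ will be used, so no division by $\ell$ occurs. Let
$\mathcal E_{2j}=-B_{2j}/4j+\sum_{n\ge1}\sigma_{2j-1}(n)q^n$, where $B_{2j}$ is
the Bernoulli number.

Fix an embedding $\overline\Q\subset\overline\Q_\ell$, and let $\omega$ be the
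Teichm\"uller character. Let $\mathcal S(w)$ be the space of cusp forms of weight
one on $\Gamma_0(\ell^2)$ with character $v(\gamma)\omega^w(d)$, with scalars
extended to $\overline\Q_\ell$. From now on we write
$$
w=\kappa+\nu-1,\qquad L=\ell+1,\qquad o(w)=L/\gcd(L,w).
$$

\begin{lemma}\label{lem:taylor}
There are $g_\nu\in M_\nu$ for $\nu=0,2,\dots,18$, with $g_0=1$ and $g_2=0$, and
constants $b_j\in\F_\ell$, such that
\begin{equation}\label{eq:log}
\log\sum_\nu X^{\nu/2}\Psi[g_\nu]\equiv\sum_{j=2}^9b_j\mathcal E_{2j}X^j
\pmod{X^{10}}.
\end{equation}
Each $\xi_\nu=\eta^{2\kappa}g_\nu$ is the reduction of a form in
$\mathcal S(w)$, and has no terms $q^n$ with $n\equiv0\pmod\ell$.
\end{lemma}

Call $\xi_\nu$ \textit{exotic} if some system of Hecke eigenvalues that occurs in
$\xi_\nu(12\tau)$ has a mod $\ell$ Galois representation with projective image
$A_4$, $S_4$ or $A_5$. Let $\varepsilon=2+\sqrt3$.

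\begin{lemma}\label{lem:artin}
If $\xi_\nu$ is exotic, then $o(w)\le5$. Suppose that $\xi_\nu$ is nonzero and
not exotic, and that $o(w)\ge3$. Then $\gcd(\kappa,6)=1$ and
$$
\xi_\nu=\sum_{N\equiv\kappa\ (12)}A(N)q^{N/12},\qquad
A(N)=\sum_Kc_K\Lambda_K(N),
$$
with constants $c_K\in\overline\F_\ell$. Here
$\Lambda_K(N)=\sum\psi_K((\alpha))\alpha^w$, summed over the ideals $(\alpha)$ of
norm $N$. The field $K$ runs over those of
$$
\Q(i)\ \ (\text{if }4\mid w),\qquad\Q(\sqrt{-3})\ \ (\text{if }6\mid w),\qquad
\Q(\sqrt3)\ \ (\text{if }\varepsilon^w\equiv1\bmod\ell)
$$
in which $\ell$ is inert.
\end{lemma}

We say that $K$ \textit{occurs} if its contribution is nonzero. For the three
fields this requires $\kappa\equiv1,5$, $\kappa\equiv1,7$ and $\kappa\equiv1,11$
mod $12$ respectively. Note that $A(N)=0$ for $N<\kappa$. So if
$\kappa\equiv1\pmod{12}$, then $A(1)=0$ and exactly two fields occur.

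Among the three fields, $5$ splits only in $\Q(i)$ and $7$ splits only in
$\Q(\sqrt{-3})$. For $p=5,7$ let $c_p$ and $\lambda_p$ be the values of $c_K$ and
$\Lambda_K(p)$ for that field. The Hecke relations give
\begin{equation}\label{eq:Ap}
A(p)=c_p\lambda_p\ \text{ if }\kappa\equiv p,\qquad
A(p^2)=c_p\lambda_p^2\ \text{ if }\kappa\equiv1\pmod{12}.
\end{equation}
From $\eta^2(12\tau)=q-2q^{13}-q^{25}+\cdots$ we see that $\psi_K$ takes opposite
values at the two primes above $p$. These values are $\pm i$ when $p=5$, and
$\psi_K=-1$ at the primes above $13$. Thus $\lambda_p$ is a root of unity times
$\alpha_p^w-\overline{\alpha}_p^{\,w}$, where $\alpha_5=2+i$ and
$\alpha_7=2+\sqrt{-3}$.

\subsection*{Step 1: The equations given by \eqref{eq:log}}
The series $\mathcal E_{12}$, $\mathcal E_{16}$, $\mathcal E_{18}$ are multiples
of
$$
441Q^3+250R^2,\qquad1617Q^4+2000QR^2,\qquad38367Q^3R+5500R^3.
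$$
So \eqref{eq:log} puts one linear condition on each of the coefficients of $X^6$,
$X^8$ and $X^9$. Write $\kappa_i=\kappa+i$. By \eqref{eq:rec} we have
$\log\Psi[1]=\sum_{j\ge2}Y_jX^j/j$, where
$$
Y_2=-Q/\kappa_1,\qquad
\kappa_jY_{j+1}=\frac{\partial Y_j}j-\sum_{i=2}^{j-1}Y_iY_{j+1-i}.
$$
A term with $\nu\ge10$ adds $X^{\nu/2}\Psi[g_\nu]/\Psi[1]$ to this logarithm. Put
$$
u=\frac{(2\kappa-1)(2\kappa-3)}{\kappa_1^3\kappa_2^2\kappa_3\kappa_4\kappa_5}\ne0,
\qquad g_{12}=u\,(y_1Q^3+y_2R^2).
$$
If $g_4=g_6=g_8=g_{10}=0$, the condition at $X^6$ is
\begin{equation}\label{eq:E1}
250y_1-441y_2=-\tfrac2{15}(\kappa-124).
\end{equation}
If also $g_{14}=g_{16}=0$, the condition at $X^8$ is
\begin{multline}\label{eq:E2}
(1064\kappa+23064)y_1-(2553\kappa+20340)y_2\\
=-\frac{\kappa_{12}\kappa_{13}}{35\kappa_3\kappa_6\kappa_7}
(29\kappa^3-2825\kappa^2-14802\kappa-29448).
\end{multline}
If also $g_{18}=0$, the condition at $X^9$ is
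\begin{multline}\label{eq:E3}
(23064\kappa^2+894192\kappa+2301128)y_1\\
-(64670\kappa^2+816621\kappa+5594932)y_2
=-\frac{\kappa_{12}\kappa_{13}\kappa_{14}}{21\kappa_3\kappa_6\kappa_7\kappa_8}\\
\times(437\kappa^4-38373\kappa^3-329414\kappa^2-1316952\kappa-1834848).
\end{multline}
Taking the determinant, we find that the three equations together imply
\begin{multline}\label{eq:det}
(\kappa-7)(\kappa-124)\\
\times(1337\kappa^4-10433\kappa^3-1282894\kappa^2+9393408\kappa-643968)=0.
\end{multline}

\subsection*{Step 2: Six cases without exotic forms}
Suppose $\gcd(\kappa,6)=1$. For $i=1,5,7,11$ let $V_i=\eta^{2i}M_{w+1-i}$, with
$\tau$ replaced by $12\tau$. The Hecke operator $T_p$ maps $V_i$ to
$V_{pi\bmod12}$. By Chebotarev's theorem an exotic system has a nonzero
eigenvalue at some prime in each reduced class mod $12$. An exotic eigenform in
$\bigoplus V_i$ therefore has a nonzero component in $V_{11}$. On this component
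$5^{-w}T_5^2$ acts by $\operatorname{tr}^2/\det$ of a matrix of projective order
at most $5$. This is a root of
\begin{equation}\label{eq:exotic}
y(y-1)(y-2)(y-4)(y^2-3y+1).
\end{equation}
For $w=18,20,24$ the space $V_{11}$ is a line, and $q$-expansions show that
$T_5^2$ acts on it by $11511416424960$, $141095066112000$ and $14208214383072000$
respectively. For $w=28$ it is a plane. We obtain the following characteristic
polynomials of $5^{-w}T_5^2$.
$$
\begin{array}{cl@{\qquad}cl}
(\ell,w)&&(\ell,w)&\\ \hline
(59,20)&y-46&(71,24)&y-54\\
(59,24)&y-32&(83,28)&y^2+3y+42\\
(71,18)&y-39&(89,18)&y-32
\end{array}
$$
Each is prime to \eqref{eq:exotic}. So $\xi_\nu$ is not exotic in these six
cases.

\subsection*{Step 3: Case {\rm(c)} is impossible}
Let $\kappa=13$, $\ell\equiv11\pmod{12}$ and $\ell\ge59$. For $4\le\nu\le16$ the
only pairs with $o(w)\le5$ are the five pairs of Step 2 with $\ell\ne89$, and for
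these $o(w)\ge3$. So Lemma \ref{lem:artin} applies to each nonzero $\xi_\nu$ in
this range. Both imaginary fields must occur, and hence $g_\nu=0$ unless
$\nu=12$.

The traces of $(3+2i)^{12}$ and $(1+2\sqrt{-3})^{12}$ are $t_1=6911282$ and
$t_2=-9397582$. Hence for $w=24$ we have
\begin{equation}\label{eq:A13}
A(13)=c_5(t_2^2-t_1^2)=c_5\cdot2^9\cdot3^4\cdot5^2\cdot11^2\cdot13\cdot23^2\cdot47.
\end{equation}
Also $A(25)=4c_5(\operatorname{Im}\alpha_5^{24})^2$ by \eqref{eq:Ap}, so that
$1175A(25)=6789146A(13)$. This says that $(y_1,y_2)$ is a multiple of
$(4632,-3457)$. By \eqref{eq:E1} the multiple is $2/362505$. Equation
\eqref{eq:E2} now reads $25530/13=590187/304$. So $\ell$ divides
$88689=3\cdot17\cdot37\cdot47$, a contradiction.

\subsection*{Step 4: The form $\xi_0$ is exotic}
Here we adapt an argument of Serre \cite{Se}. Since $0<\kappa-1<L/2$, we have
$o(\kappa-1)\ge3$. Suppose $\xi_0=\eta^h$ is not exotic, so that Lemma
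\ref{lem:artin} applies. If $\kappa=5$ or $7$, then we are in case (b). So
$\kappa\ge11$. The first five coefficients of $\eta^h$ are
$$
1,\quad-h,\quad\frac{h(h-3)}2,\quad-\frac{h(h-1)(h-8)}6,\quad
\frac{h(h-1)(h-3)(h-14)}{24}.
$$
None is zero mod $\ell$, because $14<h<\ell$. One of them is $A(N)$ with
$5\mid N$, and $N/25<\kappa$. Thus $T_5\xi_0\ne0$, and so $\Q(i)$ occurs and
$c_5\lambda_5\ne0$. By \eqref{eq:Ap} we get $\kappa=13$ or $25$. Then $A(49)$ is
among the first five coefficients, so $\Q(\sqrt{-3})$ occurs as well and
$\ell\equiv11\pmod{12}$. Step 3 excludes $\kappa=13$. If $\kappa=25$, then $w=24$
and $A(13)=0$, contrary to \eqref{eq:A13}.

So $\xi_0$ is exotic, and $d=o(\kappa-1)$ is $3$, $4$ or $5$. This means that
$$
L=c(\kappa-1),\qquad c\in\{3,\,4,\,5,\,5/2\},
$$
where $d$ is the numerator of $c$. This rules out $(\ell,h)=(61,22)$, so
$\ell-h\ge49$ by \eqref{eq:range}. It follows that $\kappa\ge19$, $\kappa\ne25$
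and $\ell\ge89$.

\subsection*{Step 5: If $4\le\nu\le12$ and $o(w)>5$, then $g_\nu=0$}
Suppose not, and apply Lemma \ref{lem:artin}. The number $r=\gcd(L,w)$ divides
$d\nu$.

If $\Q(\sqrt3)$ occurs, then $\ell\equiv5$ or $7\pmod{12}$. The possibilities are
$\kappa\equiv11$ with $c=3$, and $\kappa\equiv1$ with $c=5/2$. In both cases
$4\nmid L$. In the first case $9\nmid L$. In the second $\Q(\sqrt{-3})$ also
occurs, so $6\mid\nu$. Either way $r\mid30$, and so $\varepsilon^{30}\equiv1$.
Then $\ell$ divides
$$
(\varepsilon^{15}-\varepsilon^{-15})/(2\sqrt3)
=3\cdot5^2\cdot11\cdot19\cdot29\cdot241,
$$
which is impossible since $241\equiv1\pmod{12}$.

So only imaginary fields occur. Take $p=7$ if $\kappa\equiv7\pmod{12}$, and $p=5$
otherwise. By \eqref{eq:Ap} we have $\lambda_p=0$. Since
$\alpha_p^L\equiv\overline\alpha_p^{\,L}$, the prime $\ell$ divides
$\alpha_p^r-\overline\alpha_p^{\,r}$. The table lists the values of $c$ that make
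$\ell$ prime to $6$, a multiple $r'$ of $r$ for each of them, and the inert
primes $\ell\ge89$ that divide $\alpha_p^{r'}-\overline\alpha_p^{\,r'}$.
$$
\begin{array}{clll}
\kappa\bmod12&c&r'&\ell\\ \hline
5&3;\ 5&24;\ 40&\text{none};\ 479,\,2879\\
7&3;\ 4;\ 5&18;\ 24;\ 30&\text{none};\ \text{none};\ 149\\
1&3;\ 4;\ 5\text{ or }5/2&36;\ 48;\ 60&359;\ \text{none};\ 239,\,3119
\end{array}
$$
The primes $479$ and $2879$ do not give $\kappa\equiv5$. In the last row
$\nu=12$, and the pair $(\ell,\kappa)=(239,49)$ has $o(w)=4$, contrary to
hypothesis. The pairs $(149,31)$, $(359,121)$, $(239,97)$ and $(3119,625)$ have
$r\mid12$, and are excluded by the entries with $r'=24$. There remains
$(3119,1249)$. Here $A(49)=0$ too, but $3119$ does not divide
$\alpha_7^{60}-\overline\alpha_7^{\,60}$. This completes Step 5.

\subsection*{Step 6: The remaining primes}
Suppose first that $o(w)>5$ for all even $\nu$ with $4\le\nu\le12$. Then
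$y_1=y_2=0$, and \eqref{eq:E1} gives $\kappa\equiv124$. Hence $123c\equiv1$, and
$\ell$ divides $368$, $491$, $614$ or $613$, according to the value of $c$. In
the last two cases we need $5\mid L$, which fails. So
$(\ell,\kappa)=(491,124)$. Here $\kappa$ is even and $o(w)>5$ for $\nu=14,16$, so
$g_{14}=g_{16}=0$ by Lemma \ref{lem:artin}. The cubic in \eqref{eq:E2} equals
$9990000$, which is not divisible by $491$.

Otherwise $w/L$ is a fraction with denominator at most $5$ for some such $\nu$.
Since $\ell$ is prime and $\ell-h\ge49$, the only solutions are
$$
(\ell,\kappa,\nu)=(89,19,12),\quad(179,61,12),\quad(239,49,12),\quad(199,41,10).
$$
The first is excluded by Steps 2 and 4. In the other three, $o(w)>5$ for every
other even $\nu$ with $4\le\nu\le18$.

For $\ell=179$ and $239$ a nonzero $\xi_\nu$ with $o(w)>5$ needs both imaginary
fields, and hence $12\mid\nu$. So \eqref{eq:det} holds. But the linear factors
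are nonzero, and the quartic is $38$ mod $179$ and $113$ mod $239$ respectively.

For $\ell=199$ a nonzero $\xi_\nu$ with $\nu=14$ or $16$ would give
$\ell\mid\operatorname{Im}\alpha_5^8=-336$, as in Step 5. So only $g_0$ and
$g_{10}=uyQR$ contribute up to $X^8$. The condition at $X^6$ is
$264y/\kappa_{10}=-\frac2{15}(\kappa-124)$, which gives $y=114$. The condition at
$X^8$ is $6-4y=0$, and this is false in $\F_{199}$.

Every case has led to a contradiction, and Theorem \ref{thm:class} follows.

\section{Forms of Weight One}\label{sec:artin}

We keep the assumptions of Section \ref{sec:class} and supply the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
We have $\Z_\ell[\zeta]=\Z_\ell[\varpi]$, where $\varpi^{\ell-1}=-\ell$ and
$\zeta\equiv\sum_{i<\ell-1}\varpi^i/i!\pmod\ell$. The automorphism
$\zeta\mapsto\zeta^s$ multiplies $\varpi$ by $\omega(s)$. By Lemma
\ref{lem:cusp}, $\sum_ae_a=\kappa-1$. So we may write
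$$
\Phi_1=\varpi^{\kappa-1}\sum_{\nu=0}^{\ell-2}\varpi^\nu f_\nu,
$$
where the $f_\nu$ have coefficients in $\Z_\ell$. Then $f_\nu$ is a multiple of
$\sum_s\omega^{-w}(s)\Phi_s$. By \eqref{eq:diamond} and Lemma \ref{lem:cusp} it
lies in $\mathcal S(w)$. It has no terms with $n\equiv0$.

When $x=e^y$ we have the classical expansion
$$
\theta/\eta^3=y\exp\Bigl(-2\sum_{j\ge1}\mathcal E_{2j}\,y^{2j}/(2j)!\Bigr).
$$
Put $X=m\varpi^2/12$, and recall that $\ell\nmid m$. Up to a nonzero constant,
the series $\sum\varpi^\nu f_\nu$ is then congruent mod $X^{10}$ to
\begin{equation}\label{eq:taylor}
\eta^{2\kappa}e^{XE_2}\exp\Bigl(\sum_{j\ge2}b_j\mathcal E_{2j}X^j\Bigr),
\end{equation}
for certain $b_j\in\F_\ell$. Equation \eqref{eq:log} now determines the $g_\nu$
recursively.

Let $D=q\,d/dq$. The recursion \eqref{eq:rec} is the standard one for the
Cohen--Kuznetsov series \cite[\S5.2]{Za}. It says that
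$$
\eta^{2\kappa}e^{XE_2}\Psi[g_\nu]
=\sum_j\frac{(12X)^jD^j\xi_\nu}{j!\,(w+1)(w+2)\cdots(w+j)}.
$$
Comparing with \eqref{eq:taylor}, we see by induction that $\xi_\nu$ is a linear
combination of the reductions of the $D^jf_{\nu-2j}$. Finally, $D$ is congruent
mod $\ell$ to twisting by $\omega$, and this twist maps $\mathcal S(w-2)$ into
$\mathcal S(w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:artin}]
Let $M=12/\gcd(\kappa,12)$. Then $\xi=\xi_\nu(M\tau)$ is a cusp form mod $\ell$
of weight $w+1$, level $M^2$ and character $\chi_{-4}^\kappa$, and
$T_\ell\xi=0$. We use Fontaine's theorem \cite[Theorem 2.6]{Ed}. For an eigenform
of weight $w+1$ with $1\le w\le\ell$ and $a_\ell=0$, the Galois representation is
irreducible at $\ell$, and inertia acts by the $w$-th powers of the two
fundamental characters of level $2$. So for every system that occurs in $\xi$,
the projective image of inertia is cyclic of order $o(w)$. This proves the first
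statement. It is the usual way of restricting exceptional images; compare
\cite{KV}.

Now suppose that $\xi\ne0$ is not exotic and $o(w)\ge3$. By Lemma
\ref{lem:taylor}, $\xi$ is the reduction of $\Xi(M\tau)$ for some
$\Xi\in\mathcal S(w)$. This is a cusp form of weight one, level $M^2\ell^2$ and
character $\chi_{-4}^\kappa\omega^w$. Reduction commutes with $T_p$ for
$p\nmid M\ell$. Let $f$ be a newform that occurs in $\Xi(M\tau)$ and lifts a
system of $\xi$. By Deligne and Serre \cite{DS}, $f$ comes from an odd
irreducible Artin representation. The groups $A_4$, $S_4$, $A_5$ have order prime
to $\ell$ and so survive reduction. Hence this representation is induced from a
character $\psi$ of a quadratic field $K$.

Since $o(w)\ge3$, the field $K$ is determined by the system mod $\ell$, and is
unramified at $\ell$. By local irreducibility $\ell$ is inert in $K$. The level
shows that $\psi$ is tame at $\ell$. After replacing $\psi$ by its conjugate
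$\psi'$ if necessary, the $\ell$-part of $\alpha\mapsto\psi((\alpha))$ is the
Teichm\"uller lift of $\alpha^w$.

Next let $p\mid M$, and let $v_p$ be the $p$-part of $v$, viewed as a character
of $\SL_2(\Z_p)$. The local component of $f$ at $p$ contains $v_p$ or its
conjugate $v_p^{-1}$. With
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have
$v_p(T)\ne1=v_p(T^{p^2})$. So no matrix $\operatorname{diag}(p^n,p^{-n})$ with
$n\ge1$ intertwines $v_p$. The compact induction of $v_p$ to $\SL_2(\Q_p)$ is
therefore irreducible and supercuspidal. Two irreducible representations of
$\GL_2(\Q_p)$ whose restrictions to $\SL_2(\Q_p)$ share a constituent are twists
of each other \cite[\S2]{GK}. Thus the projective Galois representation of $f$ at
$p$ depends only on the order of $v_p$.

If this order is $3$ or $4$, we compare with $\eta^2(12\tau)$. The projective
representation cuts out $\Q_p(i,\sqrt3)$. If the order is $2$, we compare with
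$\eta^{12}(2\tau)$, which has level $4$. The representation is then tame, with
projective image $S_3$. In both cases $p$ does not split in $K$, and the
completion of $K$ lies in the field that is cut out. Hence the discriminant of
$K$ divides $M$.

We claim that, for given $K$, the form $f$ is unique up to twisting by a
character mod $M$. The character $\rho=\psi/\psi'$ is prescribed on inertia at
$\ell$ and at the real places. It is also prescribed at the primes dividing $M$,
except that for $M=6$ its tame cubic component at $2$ is known only up to
inversion. The three possible fields have class number one, and the ray class
group of $\Q(\sqrt{-3})$ mod $2$ is trivial. So $\rho$ is unique, and two choices
of $f$ differ by a twist that is unramified at $\ell$. The twist is at most
quadratic because the determinants agree. Its conductor divides $M$ because both
levels divide $M^2\ell^2$. This proves the claim.

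Consequently, on the class $N\equiv\kappa M/12\pmod M$ that supports $\xi$, the
$K$-part of $\Xi(M\tau)$ is a constant times the coefficient sequence of a single
$f$. This part is integral, since different fields give different systems mod
$\ell$. If the class contains no norms from $K$, it contributes nothing.
Otherwise $f$ has a unit coefficient in the class, by Chebotarev's theorem and
$o(w)\ge3$. So the constant is integral and we may reduce mod $\ell$.

If $M\le2$ there is no field $K$. If $M=3$, $4$ or $6$ there is only one, and its
norms prime to $M$ are $1$ mod $M$. The coefficient of $q$ in $\xi$ is then
nonzero, so $\kappa=12/M$. As $\ell$ is inert in $K$, this is case (b), which we
have excluded.

Hence $M=12$. The character $\rho\,\psi_K'/\psi_K$ is trivial at the places above
$2$, $3$ and $\infty$, and is ramified only at $\ell$. Its value at $(\alpha)$
therefore reduces to $(\alpha/\alpha')^w$, where $\alpha'$ is the conjugate of
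$\alpha$. This must be $1$ when $\alpha$ is a unit or generates the prime above
$2$. Since $w$ is even, the choices $\alpha=1+i$, $e(1/3)$ and $1+\sqrt3$ give
$4\mid w$, $6\mid w$ and $\varepsilon^w\equiv1$ respectively. The Teichm\"uller
lift of $\psi_K((\alpha))\alpha^w$ is then a well-defined Hecke character. Its
theta series has level $144\ell^2$, and has the same $\rho$ and the same
determinant as $f$. By the proof of the claim we may use it in place of $f$, and
the formula for $A(N)$ follows.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The three multicranks of Theorem \ref{thm:sporadic} extend to all $k$ with
$k\equiv7\pmod{19}$, $k\equiv5\pmod{23}$ and $k\equiv21\pmod{47}$. When $k$ is
even, a multicrank has the same generating function as
$\sum_ia_i(\#\pi_{2i-1}-\#\pi_{2i})$, where $\#\pi$ is the number of parts. So
for $26$, $28$ and $68$ colors the congruences are explained by counting parts,
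with no weights. We do not know a bijective proof in any of these cases.

Theorem \ref{thm:class} has two limitations. First, for $k>2\ell$ the forms
$\Phi_s$ can have weight greater than one, and Artin representations are no
longer available. We do not know whether adding many multiples of $\ell$ colors
can produce a new multicrank. Second, the theorem concerns only statistics of the
form \eqref{eq:mc}. Some other kind of statistic may still explain
$p_{33}(59n+53)\equiv0\pmod{59}$.

\end{document}
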